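# Kakeya Time Offsets for Post-Newtonian Gravitational Wave Chirps: Correlator Banks of Optimal Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least number of correlators from which a whole family of inspiral templates can be linearly interpolated, at a given minimal match, is shown to grow as $m_{\min}^{-5/3}/\ln(1/m_{\min})$ when the smallest mass $m_{\min}$ decreases. This holds at any post-Newtonian order and for any regular noise spectrum. The explicit upper and lower bounds differ asymptotically by a factor below 3.5. Template lattices grow as $m_{\min}^{-8/3}$, and reduced bases with a common time alignment are proved to need order $m_{\min}^{-5/3}$. The extra saving comes from a time offset read off the binary digits of each template's Newtonian phase coefficient. The optimal order is also found when several samples of each correlator are combined, and it lies below that of ratio-filter schemes by an unbounded factor.

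## I. Introduction

Searches for compact binary inspirals correlate the antenna output with a large family of expected waveforms. Neighbouring correlators are highly redundant, so a few can be computed and the rest interpolated. This paper asks how few.

Let $I=[f_i,f_s]$ be the spectral window, $B=f_s-f_i$, and $\Pi(f)$ the noise power spectral density. In the restricted stationary-phase approximation, the whitened unit-norm chirp with intrinsic parameters $\xi$ and time offset $\tau$ is

$$h_{\xi,\tau}(f)=\sqrt{w(f)}\,e^{i[\Psi(f,\xi)+2\pi f\tau]},\qquad w\propto \frac{f^{-7/3}}{\Pi(f)},\qquad \int_I w\,df=1. \tag{1.1}$$

The scalar product is that of $L^2(I)$, and $w$ is assumed positive and Lipschitz on $I$. The masses range over $m_{\min}\le m_1\le m_2\le m_{\max}$. With total mass $m$, symmetric mass ratio $\eta$ and $G=c=1$, the phase at post-Newtonian (PN) order $\nu$ is

$$\Psi=a\,\zeta(f)+r(f,\xi),\qquad \zeta=(f/f_0)^{-5/3},\qquad a=\frac{3}{128\eta}(\pi mf_0)^{-5/3}. \tag{1.2}$$

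The largest value of $a$ is

$$\lambda=\tfrac{3}{32}(2\pi m_{\min}f_0)^{-5/3}. \tag{1.3}$$

The remainder $r$ consists of terms $\eta^{-1}(\pi mf)^{(k-5)/3}$, $2\le k\le2\nu$, with bounded coefficients and, for $k\ge5$, powers of $\ln(mf)$. Bounded aligned spins may be included, provided the spin-free binaries remain in the family. Since $1/(\eta m)\le2/m_{\min}$,

$$|r'|+|r''|\le CR,\qquad R=\lambda^{3/5}\ \ (\nu\ge1),\qquad R=1\ \ (\nu=0). \tag{1.4}$$

Primes on functions denote frequency derivatives. Limits refer to $m_{\min}\to0$, with the antenna, $\nu$, $m_{\max}$ and the minimal match $\Gamma\in(0,1)$ fixed. Positive constants $c,C$ may depend on these and on auxiliary parameters, but not on $\lambda$ or on $L$ and $\Delta$ below.

An *interpolation scheme* computes, for all times $t$, the correlators $c_k(t)$ of the data with $N$ filters $u_k$. It then forms combinations $\sum_{k=1}^N\sum_{l=0}^{L-1}\gamma_{kl}(\xi)\,c_k(t+l\Delta)$. The spacing $\Delta$ is free, subject to $\Delta\ge1/F$ for a fixed sampling rate $F$. Each combination is the correlator of an effective template in

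$$V=\operatorname{span}\{u_k(f)e^{2\pi ifl\Delta}:\ 1\le k\le N,\ 0\le l<L\}. \tag{1.5}$$

If $P_V$ is the projector on $V$, the minimal match condition reads

$$\forall\xi\ \ \exists\,\tau(\xi):\qquad \|P_Vh_{\xi,\tau(\xi)}\|\ge\Gamma. \tag{1.6}$$

The offset $\tau(\xi)$ costs no extra correlator, since it only relabels the arrival time. Let $N(L)$ be the least $N$ compatible with (1.6).

Template lattices have a size proportional to $m_{\min}^{-8/3}\propto\lambda^{8/5}$ [1]. Croce, Demma, Pierro and Pinto [2] combined cardinal interpolation [3] with the Tanaka-Tagoshi coordinates [4], and reduced the 2PN count by a factor of about 4 at $\Gamma=0.97$.

Much larger reductions were later found numerically by singular value decomposition (SVD) [5] and by reduced bases [6]. These are schemes with $L=1$, applied to templates with a common time alignment. Their benchmark is the Kolmogorov width of the aligned family. More recently, ratio-filter dechirping [7] and its multistage version [8] obtain each template from $L$ samples of a single shared correlator.

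None of these methods attains the optimal order. Define

$$q(f)=\left[\frac{\zeta''(f)}{2\pi}\right]^{1/2},\qquad Q=\min\left\{\int_Sq\,df:\ S\subset I,\ \int_Sw\,df\ge\Gamma^2\right\}. \tag{1.7}$$

**Theorem 1.** *If $\lambda/L\to\infty$, then*

$$\Big(\tfrac12-o(1)\Big)\frac{Q^2\lambda}{L\ln(\lambda/L)}\ \le\ N(L)\ \le\ \big(\ln2+o(1)\big)\frac{Q^2\lambda}{L\ln[\lambda/\max(L,R)]}. \tag{1.8}$$

The two sides differ asymptotically by at most $5\ln2<3.5$, and by $2\ln2<1.39$ when $L\ge R$. The noise spectrum and the minimal match enter the leading terms only through $Q$.

**Theorem 2.** *Let $\lambda/L\to\infty$.*

*(a) Split the family into any number of sub-banks, each with its own filters. Suppose that within each sub-bank the templates share their coalescence time, or the time at which they pass a chosen frequency. Then the total number of filters is at least $c\lambda/L$.*

*(b) Let $\nu\ge1$, and suppose that each effective template uses only one correlator, with arbitrary filters and offsets. Then $N\ge c\,(\lambda/L)\max(1,\lambda^{3/5}/L)$.*

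Table I collects the comparison.

| Scheme | Number of correlators |
|---|---|
| Lattice [1], or a fixed fraction of it [2] | order $\lambda^{8/5}$ |
| SVD or reduced basis [5,6], $L=1$ | at least $c\lambda$ |
| Ratio filters [7,8], $L$ samples | at least $c(\lambda/L)\max(1,\lambda^{3/5}/L)$ |
| Sect. III, $L$ samples | order $\lambda/[L\ln(\lambda/L)]$, optimal |

*Table I. Growth of the number of correlators at fixed $\Gamma$, for $\nu\ge1$.*

The geometric ideas come from the planar Kakeya problem. The offsets adapt Keich's binary construction of thin Besicovitch sets [9], and the lower bound adapts Córdoba's $L^2$ argument [10]. Bez *et al.* [11] used Besicovitch sets to disprove an endpoint estimate for orthonormal systems of Schrödinger waves, a closely related phenomenon. The contribution here is their use for chirp banks, with the constant $Q$, the dependence on $L$, and the separation from existing schemes.

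Section II proves the lower bounds, and Sect. III constructs the scheme.

## II. The Irreducible Size of the Correlator Bank

All the lower bounds use two elementary facts. If $P$ is an orthogonal projector and $X$ is Hermitian of finite rank, then

$$(\operatorname{tr}PX)^2\le\operatorname{rank}P\cdot\operatorname{tr}X^2. \tag{2.1}$$

Also, cutting $I$ into $\lceil B\Delta\rceil$ pieces of length at most $1/\Delta$ and applying Bessel's inequality on each gives

$$\sum_{l\in\mathbb Z}\left|\int_I\psi(f)e^{2\pi ifl\Delta}df\right|^2\le(B+F)\int_I|\psi|^2df. \tag{2.2}$$

### A. Arbitrary Schemes

Choose $\mu>0$ and a set $S_0$ with $\{\mu w>q\}\subset S_0\subset\{\mu w\ge q\}$ and $\int_{S_0}w=\Gamma^2$. Writing $q=\mu w-(\mu w-q)$ shows that $S_0$ is a minimizer in (1.7), and that

$$Q=\mu\Gamma^2-\int_I(\mu w-q)_+\,df. \tag{2.3}$$

Fix a small $\epsilon>0$. Let $\chi$ be Lipschitz, with values in $[0,1]$, vanishing near the band edges and equal to 1 outside a set of small length. Put $v^2=\max(\mu w-\chi q,\,v_0^2)$, with $v_0>0$ small. Then $v$ is positive and Lipschitz, and the choices can be made so that

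$$0\le\mu w-v^2\le\chi q,\qquad \mu\Gamma^2-\int_Iv^2df\ge Q-\epsilon. \tag{2.4}$$

Take any scheme satisfying (1.6). Consider the $M=\lfloor(1-\epsilon)\lambda\rfloor$ spin-free equal-mass binaries with $a=\lambda,\lambda-1,\dots$, and denote their phases by $\Psi_a$. Along this line the terms of $r$ scale as $a^{(5-k)/5}$, up to logarithms, so $\partial r/\partial a\to0$. Hence

$$\Psi_a-\Psi_{\tilde a}=(a-\tilde a)\,[\zeta+o(1)], \tag{2.5}$$

uniformly in the pair, together with any fixed number of frequency derivatives.

Let $L_1=\lceil\epsilon L\rceil$. For $\omega=(a,l)$ with $0\le l<L_1$, define

$$E_\omega=e^{i[\Psi_a+2\pi f(\tau(a)+l\Delta)]},\qquad X_\omega=\mu\,|\sqrt w\,E_\omega\rangle\langle\sqrt w\,E_\omega|-|vE_\omega\rangle\langle vE_\omega|.$$

Let $X$ be the average of the $X_\omega$. Let $P$ project on the space (1.5) with $L$ replaced by $L+L_1-1$, so that $\operatorname{rank}P\le(1+\epsilon)NL$. This space contains the shifts of $V$ by $l\Delta$, $0\le l<L_1$. Therefore $\|P\sqrt wE_\omega\|\ge\Gamma$, and (2.4) gives

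$$\operatorname{tr}PX\ge Q-\epsilon. \tag{2.6}$$

To bound $\operatorname{tr}X^2$, write $E_\omega E_{\tilde\omega}^*=e^{i\Phi}$ and $J[\alpha]=\int_I\alpha e^{i\Phi}df$. Then

$$\operatorname{tr}X_\omega X_{\tilde\omega}=\mu^2|J[w]|^2-2\mu|J[\sqrt w\,v]|^2+|J[v^2]|^2. \tag{2.7}$$

Let $\delta=|a-\tilde a|\ge1$, and let $f_*$ be the point of $I$ where $|\Phi'|$ is least. By (A4), expression (2.7) equals $(\mu w-v^2)^2(f_*)\,|J[1]|^2+O(\delta^{-5/4})$. Equations (2.4) and (A2) then give, whatever the offsets,

$$\operatorname{tr}X_\omega X_{\tilde\omega}\le(1+o(1))\frac{\chi(f_*)^2}{\delta}+C\delta^{-5/4}. \tag{2.8}$$

Use (2.8) for $\delta>L$. For $0\le\delta\le L$, drop the negative term in (2.7) and average over the shifts, which gives at most $C/L_1$ by (2.2). Each value of $\delta$ occurs at most twice for a given $a$, so

$$\operatorname{tr}X^2\le\frac1M\left[\frac{C(2L+1)}{L_1}+(2+o(1))\sum_{L<\delta\le\lambda}\frac1\delta+C\right]\le\frac{(2+o(1))\ln(\lambda/L)}{M}. \tag{2.9}$$

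Insert (2.6) and (2.9) in (2.1), take the limit, and then let $\epsilon\to0$. This proves the lower bound in (1.8).

### B. Schemes with a Common Alignment

Repeat the argument with $L_1=1$, using only the $M_0$ equal-mass test binaries that belong to a given sub-bank.

If these share their coalescence time, then $\Phi'$ has no zero by (2.5), and $f_*$ is a band edge. If they pass a frequency $f_r$ at the same time, then $\Phi'(f_r)=0$ and $f_*=f_r$. In that case choose $\chi$ to vanish near $f_r$ as well, which can be done with constants independent of $f_r$.

In both cases $\chi(f_*)=0$ for every pair. Only the summable term of (2.8) survives, so $\operatorname{tr}X^2\le C/M_0$. By (2.1) and (2.6), the sub-bank needs at least $cM_0/L$ filters. Summing over sub-banks proves Theorem 2(a).

### C. Schemes with One Correlator per Template

Let $b\propto(743+924\eta)/(\eta m)$ be the 1PN coefficient of $f_0/f$ in the spin-free phase. The map $(\ln m,\ln\eta)\mapsto(\ln a,\ln b)$ has Jacobian

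$$\frac53\cdot\frac{743}{743+924\eta}-1>0.$$

By scaling, the binaries with both masses comparable to $m_{\min}$ therefore fill a region containing a rectangle of sides $c\lambda$ and $c\lambda^{3/5}$ in the $(a,b)$ plane.

On this rectangle the higher PN coefficients, and their derivatives with respect to $\ln a$ and $\ln b$, are $O(\lambda^{2/5})$. Their derivatives with respect to $a$ and $b$ thus tend to zero. For two of these binaries, with $\delta=|a-\tilde a|+|b-\tilde b|$, the phase difference $\Phi$ obeys

$$\frac{f_0^2(f/f_0)^{11/3}\,\Phi''}{\delta}=\frac{40}{9}\,\frac{a-\tilde a}{\delta}+2\,\frac{b-\tilde b}{\delta}\,(f/f_0)^{2/3}+o(1),$$

together with its first derivative. The right side is either bounded away from zero, or monotone with slope bounded away from zero. Hence, for $0<\epsilon<1$, we have $|\Phi''|\ge c\epsilon\delta$ outside one interval of length at most $\epsilon$, with $c$ independent of $\epsilon$.

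Apply (2.2) on that interval and (A1) on its complement. For any $L$ consecutive shifts,

$$\sum_l\left|\int_Iw\,e^{i\Phi+2\pi ifl\Delta}df\right|^2\le C\left(\epsilon+\frac{L}{\epsilon\delta}\right). \tag{2.10}$$

Place a square grid of spacing $KL$ in the rectangle, with $K>1$. For distinct nodes, the choice $\epsilon=K^{-1/2}$ makes (2.10) at most $CK^{-1/2}$.

Suppose one filter serves $M_0$ nodes. Let $X$ be the average of the projectors on their chirps, each at its own offset and shifted by $l\Delta$, $0\le l<L$. Let $P$ project on the span of the first $2L-1$ shifts of the filter. Then $\operatorname{tr}PX\ge\Gamma^2$, and (2.1), (2.2) and (2.10) give

$$\Gamma^4\le2L\operatorname{tr}X^2\le C\left(\frac1{M_0}+K^{-1/2}\right),$$

with $C$ independent of $K$. For a large fixed $K$, this bounds $M_0$ by a constant. The grid has at least $c(\lambda/L)\max(1,\lambda^{3/5}/L)$ nodes, which proves Theorem 2(b).

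## III. The Kakeya Offsets

Put $x(f)=-\zeta'(f)/2\pi$, so that $x'=-q^2$. A Newtonian chirp with offset $\tau$ follows the time-frequency track $t=a\,x(f)-\tau$, up to the convention for the sign of $t$. In the $(x,t)$ plane this is a straight line of slope $a$. The number of filters is governed by the area these lines cover, and the offsets are chosen to make them overlap heavily.

Fix $\epsilon>0$. Choose a finite union of intervals $S\subset I$ with $\int_Sw>\Gamma^2$ and $\int_Sq\le Q+\epsilon$. Choose a continuous positive probability density $\rho$ on $I$, proportional to $q$ on $S$ and with little mass elsewhere, so that

$$\int_S\frac{q^2}{\rho}\,df\le(Q+2\epsilon)^2. \tag{3.1}$$

Let $n$ be the largest integer with

$$n^42^n\le\frac{\lambda}{\max(L,R)}. \tag{3.2}$$

Then $n=(1+o(1))\log_2[\lambda/\max(L,R)]\to\infty$.

Divide $I$ into windows $I_k=[f_k,f_{k+1}]$, $k=1,\dots,n$, each of $\rho$-measure $1/n$. Put $x_k=x(f_k)$ for $k\le n+1$, $x_k=x_{n+1}$ beyond, and $d_k=x_k-x_{k+1}$. For $k\le n$ the mean value theorem gives

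$$d_k=\int_{I_k}q^2df=\frac1n\,\frac{q^2}{\rho}(\tilde f_k),\qquad \tilde f_k\in I_k. \tag{3.3}$$

Now expand $a$ in binary digits $e_j\in\{0,1\}$ and define the offset by

$$a=\lambda\sum_{j\ge1}e_j2^{-j},\qquad \tau(\xi)=\lambda\sum_{j\ge1}e_j2^{-j}x_j. \tag{3.4}$$

With this choice, the $j$-th digit does not displace the track at the frequency $f_j$.

On the window $I_k$, sort the sources into $2^{k-1}$ groups according to their first $k-1$ digits. For each group, let $\bar a$ and $\bar\tau$ be given by (3.4) with $e_j$ replaced by $1/2$ for all $j\ge k$. Removing the reference phase $\bar a\zeta+2\pi f\bar\tau$ from a chirp of the group leaves a phase $\varphi$ with

$$\frac{\varphi'}{2\pi}=\lambda\sum_{j\ge k}\left(e_j-\tfrac12\right)2^{-j}\,[x_j-x(f)]+\frac{r'}{2\pi}. \tag{3.5}$$

For $x_{k+1}\le x\le x_k$,

$$\sum_{j\ge k}2^{-j}|x_j-x|=2^{-k}d_k+\sum_{j>k}2^{-j}(x_{k+1}-x_j)=\sum_{j\ge k}2^{-j}d_j. \tag{3.6}$$

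Define $D_k=\lambda\sum_{j\ge k}2^{-j}d_j$. By (3.2) and (3.3),

$$D_k\ge\frac{c\lambda2^{-k}}{n}\ge cn^3\max(L,R). \tag{3.7}$$

Since $|a-\bar a|\le\lambda2^{-k}$, Eqs. (1.4) and (3.5)-(3.7) give

$$|\varphi'|\le\pi D_k(1+Cn^{-3}),\qquad|\varphi''|\le CnD_k\qquad\text{on }I_k. \tag{3.8}$$

All PN corrections have been absorbed in the constants, so the flatness of the parameter manifold plays no role.

### A. The Minimal Match Error

Cut $I$ into $n^2$ cells of width $W=B/n^2$. Keep the cells that lie in $S$ and within a single window. The part of $S$ lost in this way has length $O(1/n)$.

On a kept cell in $I_k$, expand $e^{i\varphi}$ in a Fourier series of period $W$. By (3.7),

$$WD_k\ge cnL. \tag{3.9}$$

Apply Appendix B with $p=\lceil WD_k/\sqrt n\,\rceil$. By (3.8), one can take $\Omega=2\pi D_k(1+Cn^{-3})$ and $U=CD_k/n$. Then $p\ge c\sqrt n$ and $WU/p\le Cn^{-1/2}$.

Consequently $(1+o(1))WD_k$ consecutive harmonics reproduce $e^{i\varphi}$ with mean square error $O(n^{-1/2})$. The same harmonics serve every source in the group.

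Define $g_\xi$ on each kept cell as $\sqrt w\,e^{i(\bar a\zeta+2\pi f\bar\tau)}$ times the truncated series, and as zero elsewhere. Since $w$ is bounded,

$$\|h_{\xi,\tau(\xi)}-g_\xi\|^2\le1-\int_Sw\,df+O(n^{-1/2})<1-\Gamma^2 \tag{3.10}$$

for large $n$, uniformly in $\xi$. Any space containing all the $g_\xi$ therefore satisfies (1.6).

### B. Computation of the Filters

Take $\Delta=1/W$, which exceeds $1/F$ for large $n$. A shift by $\Delta$ raises the harmonic index by one, in every cell at once. For each kept cell and each group, it thus suffices to use the filters

$$u(f)=\mathbf 1_{\rm cell}(f)\sqrt{w(f)}\,\exp\{i[\bar a\zeta(f)+2\pi f(\bar\tau+j/W)]\}, \tag{3.11}$$

with $j$ running over every $L$-th retained index. These are delayed, band-limited Newtonian chirps. The interpolation coefficients are read off the Fourier coefficients of $e^{i\varphi}$.

By (3.9), rounding is negligible, and each cell and group needs $(1+o(1))WD_k/L$ filters. Hence

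$$NL\le(1+o(1))\sum_{k=1}^n2^{k-1}D_k\,|S\cap I_k|. \tag{3.12}$$

Now $2^{k-1}D_k=\lambda\sum_{j\ge k}2^{k-1-j}d_j$, where the weights sum to one and decay geometrically. The windows have length $O(1/n)$, and $q^2/\rho$ is uniformly continuous. So (3.3) gives

$$2^{k-1}D_k\le\frac\lambda n\left[\frac{q^2}{\rho}(f)+o(1)\right],$$

uniformly in $k$ and $f\in I_k$. Together with (3.1) and (3.12),

$$NL\le(1+o(1))\,\frac{(Q+2\epsilon)^2\lambda}{n}. \tag{3.13}$$

Substituting the value of $n$ and letting $\epsilon\to0$ proves the upper bound in (1.8).

### C. A First Generation Example

The logarithmic saving sets in slowly. At the masses considered in [2], Appendix B already improves on the factor 4 without any offsets. The following numbers are direct evaluations of closed-form bounds.

Take the LIGO-I case of [2]: spin-free 2PN chirps, masses in $[0.2,10]M_\odot$, and $\Gamma=0.97$. With $y=f/(175\,\mathrm{Hz})$, the weight is proportional to $y^{5/3}/(1+2y^6)$ on $40$-$1300$ Hz.

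The integral of this function over $(0,\infty)$ is $2^{-4/9}\pi/[6\sin(4\pi/9)]$. Bound the tails by $y^{5/3}$ and $y^{-13/3}/2$. The in-band integral then exceeds $0.383$, and the weight outside $1/3\le y\le4$ is below $0.038$.

On this range use the variable $z=y^{-5/3}$, which spans a length $W<6.142$. The density of the weight in $z$ peaks at $y^6=1.3$ and is below $0.53$. In the notation of Table I of [2],

$$\frac{d\Psi}{dz}=\theta^1+\tfrac35\theta^3y^{2/3}+\tfrac25\theta^4y+\tfrac15\theta^5y^{4/3}.$$

For $\kappa=m_2/m_1\in[1,50]$, the functions $(1+\kappa)^{4/3}/\kappa$ and $(1+\kappa)^{5/3}/\kappa$ are largest at $\kappa=50$. With this and $1/(\eta m)\le2/m_{\min}$,

$$0<\theta^1<8210,\qquad0<\theta^3<558,\qquad-671<\theta^4<0,\qquad0<\theta^5<187.$$

Thus $d\Psi/dz$ lies in $[-1075,9295]$, and its variation is at most $2160$.

Appendix B with $p=420$ retains fewer than $1.1\times10^4$ harmonics, with mean square error below $0.0060$. The total squared error is less than

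$$0.038+0.53\times6.142\times0.0060<0.058<1-0.97^2.$$

Hence $N(1)<1.1\times10^4$, against $2.81\times10^5$ lattice templates and about $7\times10^4$ after cardinal interpolation [2]. This is a guaranteed reduction by a factor above 25. It is not claimed to improve on a numerically built reduced basis at these masses.

## IV. Conclusions

The least number of correlators for linear interpolation of PN chirps is of order $\lambda/[L\ln(\lambda/L)]$, and the explicit filters (3.11) attain this order. For $L=1$, the reduction relative to a lattice grows as $m_{\min}^{-1}\ln(1/m_{\min})$. The reduction relative to any commonly aligned reduced basis grows at least as $\ln(1/m_{\min})$. The Kolmogorov width of the aligned family is therefore not the ultimate limit for a search that scans the arrival time.

As in [2], the quantity minimized is the number of correlators. The cost of recombining them has not been minimized, and it is larger per template than for a single ratio filter. No advantage in running time over the screened pipeline of [8] is claimed.

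Two questions remain open. One is the exact leading constant, which for $L\ge R$ is confined here to $[1/2,\ln2]$. The other is whether the second mass parameter forces $\max(L,R)$ into the lower bound as well.

## Appendix A - Oscillatory Integrals

Two standard results are used [12]. First, if $|\Phi''|\ge\sigma>0$ on an interval, van der Corput's lemma gives

$$\left|\int\alpha e^{i\Phi}df\right|\le C\sigma^{-1/2}\left(\sup|\alpha|+\int|\alpha'|df\right). \tag{A1}$$

Second, suppose $\Phi''/\delta$ is bounded away from zero and has bounded derivatives, and $\Phi'$ vanishes at a point $f_*$ that stays away from the endpoints. Then stationary phase gives $|J[1]|=(2\pi/|\Phi''(f_*)|)^{1/2}+O(1/\delta)$, uniformly.

In Sect. II A, Eq. (2.5) gives $|\Phi''|=2\pi\delta[q^2+o(1)]$, independently of the offsets. Thus $|J[1]|\le C\delta^{-1/2}$ always. If $\chi(f_*)\ne0$, then $f_*$ is an interior zero of $\Phi'$ at a fixed distance from the edges, and

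$$|J[1]|^2\le\frac{1+o(1)}{\delta\,q(f_*)^2}+C\delta^{-3/2}. \tag{A2}$$

Now let $\alpha$ be real and Lipschitz. Since $\Phi'$ is monotone and $|\Phi'|$ is least at $f_*$, we have $|\Phi'(f)|\ge c\delta|f-f_*|$.

The region $|f-f_*|\le\delta^{-1/2}$ contributes $O(1/\delta)$ to $J[\alpha-\alpha(f_*)]$. Elsewhere, integrate by parts. The boundary terms are $O(1/\delta)$, and the remaining integrand is bounded by

$$\frac{|\alpha'|}{|\Phi'|}+\frac{|\alpha-\alpha(f_*)|\,|\Phi''|}{\Phi'^2}\le\frac{C}{\delta|f-f_*|}.$$

It follows that

$$|J[\alpha]-\alpha(f_*)J[1]|\le\frac{C(1+\ln\delta)}{\delta}. \tag{A3}$$

Together with $|J[1]|\le C\delta^{-1/2}$, this gives

$$|J[\alpha]|^2=\alpha(f_*)^2|J[1]|^2+O(\delta^{-5/4}). \tag{A4}$$

## Appendix B - Truncating the Fourier Series

Let $\varphi$ be twice continuously differentiable on an interval of length $W$. Suppose $\varphi'$ takes values in a given interval $\mathcal K$ of length $\Omega$, and $\int|\varphi''|\le U$.

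Let $\gamma_j$ be the Fourier coefficients of $e^{i\varphi}$, and let $s_j$ be the distance of the integer $j$ from $(W/2\pi)\mathcal K$. For $s_j>0$, the phase $\varphi-2\pi jf/W$ has derivative at least $2\pi s_j/W$ in modulus. One integration by parts gives

$$|\gamma_j|\le\frac1{\pi s_j}\left(1+\frac{WU}{4\pi s_j}\right). \tag{B1}$$

For an integer $p\ge1$, retain the indices with $s_j\le p+1$. They are consecutive, they depend only on $W$, $\mathcal K$ and $p$, and their number is at most

$$\frac{W\Omega}{2\pi}+2p+3. \tag{B2}$$

By Parseval's identity and $\sum_{s\ge p+1}s^{-2}\le1/p$, the mean square truncation error is at most

$$\frac{2}{\pi^2p}\left(1+\frac{WU}{4\pi p}\right)^2. \tag{B3}$$
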